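\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Frozen boundaries of symmetric ASMs]{The frozen boundary of Alternating Sign Matrices in every symmetry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Lapa predicted by the Tangent Method that vertically symmetric alternating sign matrices share the arctic curve of unconstrained ones. We prove this for every symmetry class, with an error smaller than the fluctuations. Away from the contact points, and for some classes away from the diagonals, the frozen boundary of a uniform symmetric matrix of size $n$ lies between two translated copies of the unconstrained one. The translations are $O((n\log n)^{1/4})$, and $O(\log n)$ if there is no vertical or horizontal mirror. Consequently the outer paths converge to the Airy line ensemble, with the same centering and scaling in all classes, including those with no known product formula. The proof transfers an escaping path between two independent configurations.
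\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large uniformly random Alternating Sign Matrix (ASM) has four corners filled with zeros. Colomo and Pronko \cite{CP} predicted that they are bounded by four arcs of ellipses. Colomo and Sportiello \cite{CS} recovered this arctic curve by the Tangent Method, in which one path of the associated osculating family is made to escape from the domain. Assuming the validity of that method, Di Francesco and Lapa \cite{DFL} found the same curve for Vertically Symmetric ASMs (VSASMs), and expected small differences at finite size. Their computation was extended to other weights in \cite{DF}.

The unconstrained model is now well understood. Aggarwal \cite{Ag} proved the formula for the curve, and Bufetov and Obukhov \cite{BO} found the limit shape inside it. Tracy--Widom laws for the frozen boundary were obtained in \cite{ACJ,Li}, and Liao \cite{Liao} proved that the outer paths, which fluctuate on the scale $n^{1/3}$, converge to the Airy line ensemble. Other six vertex weights are treated by Liao and Zhang \cite{LZ} and by Mucciconi and Vijay \cite{MV}. All these theorems concern the square with domain wall boundary conditions. Symmetry classes are listed as a direction for future work in \cite[Section 1.6]{LZ}. Their numbers are known to leading order \cite{BFK}, but we know of no published proof even of the location of their arctic curves.

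In this paper we treat every subgroup $G$ of the symmetry group of the square. We show that the frozen boundary of a uniform $G$-invariant ASM can be placed between two copies of the unconstrained one, translated by $O((n\log n)^{1/4})$, or by $O(\log n)$ when $G$ contains no vertical or horizontal reflection (Theorem~\ref{main}). Both distances are $o(n^{1/3})$. So all classes have the same arctic curve and the same Airy fluctuations, with identical constants (Theorem~\ref{airy}). The fluctuation result covers every interior point of the four arcs, with two exceptions. It is false at a point lying on a diagonal mirror of $G$, and we do not prove it at the four midpoints for the quarter-turn class.

We do not use refined enumerations. We take two independent configurations and bound the probability that a chain of sites where their heights are in the wrong order joins a symmetry line to the frozen corner. Such a chain allows an escaping path to be moved from one configuration to the other, and this makes the product of the two partition functions much smaller. Two obstacles have to be overcome:
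\begin{itemize}
\item A vertical mirror fixes the heights along a whole column, an event of exponentially small probability. We replace it by a one-sided constraint, and pay only for relaxing that constraint by one unit.
\item Along a diagonal the heights are random, with a law that depends on the class. We show that they approximately maximize a partition function, and that this property alone determines the frozen boundary.
\end{itemize}
The escaping path comes from \cite{CS}. The operations on pairs of configurations are the cluster swaps of Sheffield \cite{Sh}, see also \cite{LT}, and the martingale in Lemma~\ref{force} is that of \cite{CEP}. Our use of Lemma~\ref{exchange} was suggested by the approximate exchange property of stable polynomials \cite{ALOVV}.

Section~\ref{prelim} contains the statements and the general tools. Section~\ref{vsec} deals with vertical and horizontal mirrors, Section~\ref{hsec} with the half-turn and the antidiagonal mirror, and Section~\ref{dsec} with the four remaining groups. The limit theorems are deduced in Section~\ref{fsec}, and Section~\ref{csec} lists what is left open.

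\section{Preliminaries}\label{prelim}

\subsection{Height functions and paths}

Points $v=(i,j)\in\Z^2$ are called sites, with $i$ the row and $j$ the column. A \emph{chain} is a sequence of sites, each a nearest neighbor of the next, and components are defined by chains. We write $\bt=(t,t)$. A \emph{height function} on a set of sites is an integer function that increases by $0$ or $1$ under each step $(1,0)$ or $(0,1)$. The corner sums
$$N(i,j)=\sum_{i'\le i,\ j'\le j}a_{i',j'}$$
identify the ASMs $(a_{i,j})$ of size $n$ with the height functions on $[0,n]^2$ that satisfy $N(0,i)=N(i,0)=0$ and $N(n,i)=N(i,n)=i$. The same formula extends $N$ to $\Z^2$. The North-West frozen corner is $\{N=0\}$, and the $k$-th osculating path crosses row $i$ at
$$M_k(i)=\min\{j:\ N(i,j)\ge k\}.$$

Let $N_n$ be the height function of a uniform ASM, and $N_n^G$ that of a uniform $G$-invariant ASM. Limits are taken along the sizes for which the class is nonempty, and ``w.h.p.'' means with probability tending to $1$. It suffices to study the North-West corner, since the other corners are obtained by conjugating $G$.

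The North-West arc $4x(1-x)+4y(1-y)+4xy=1$ is the graph of the decreasing, strictly convex function
$$\gamma(x)=\tfrac12\big(1+x-\sqrt{3x(2-x)}\big),\qquad 0\le x\le\tfrac12 .$$
It meets the diagonal, with slope $-1$, at $x_*=1-\sqrt3/2$. For $0<x<\frac12$ put
$$\nu=\gamma'(x)(\gamma'(x)-1),\qquad \chi=\Big(\frac{\nu^2}{2\gamma''(x)}\Big)^{1/3},\qquad \tau=\frac{2\chi^2}{\nu},$$
interpolate $M_k$ linearly, and define
$$\cL_k(r)=\frac{n\gamma(x)+\gamma'(x)\,\tau n^{2/3}r-M_k(nx+\tau n^{2/3}r)}{\chi\, n^{1/3}} .$$
Let $(\mathfrak A_k)_{k\ge1}$ be the Airy line ensemble, so that $\mathfrak A_1(0)$ has the GUE Tracy--Widom law. We use the following result of \cite{Liao}, in the form of \cite[Theorem 1.2]{LZ} with $a=b=c$.

\begin{thm}[\cite{Liao,LZ}]\label{known}
For $N_n$, and for $x=x_n$ in a compact subset of $(0,\frac12)$, the family $\cL_k(r)$ converges in law to $\mathfrak A_k(r)-r^2$, uniformly on compact sets of $(k,r)$.
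\end{thm}

We also use the numbers of unconstrained, half-turn symmetric and quarter-turn symmetric ASMs \cite{Ze,Ku,RS1,RS2}:
\begin{equation}\label{products}
\begin{gathered}
A(n)=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!},\qquad
A_{HT}(2m)=A(m)^2\prod_{i=0}^{m-1}\frac{3i+2}{3i+1},\\
A_{HT}(2m+1)=A_{HT}(2m)\frac{\binom{3m}{m}}{\binom{2m}{m}},\qquad
A_{QT}(4m+e)=A(m)^2A_{HT}(2m+e),
\end{gathered}
\end{equation}
where $e\in\{0,\pm1\}$, while $A_{QT}(4m+2)=0$.

\subsection{The results}

For small $\ep>0$ consider the window $U_\ep=[\ep n,(\frac12-\ep)n]^2$. A site $(i,j)\in U_\ep$ is \emph{outer} if $j\le n\gamma(i/n)+n^{1/3}/\ep$. A statement holds \emph{above the diagonal} if it holds with $U_\ep$ replaced by $U_\ep\cap\{j-i\ge\ep n\}$. We call $G$ \emph{diagonal} if it contains the transposition or the quarter-turn.

\begin{thm}\label{main}
Let $G$ be any subgroup of the symmetry group of the square. Put $\rho_n=(n\log n)^{1/4}$ if $G$ contains the vertical or the horizontal reflection, and $\rho_n=\log n$ otherwise. For every $\ep>0$ there are integers $t=O(\rho_n)$ and a coupling of $N_n^G$ with two copies $N^\pm$ of $N_n$ such that w.h.p.
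\begin{gather*}
N^+(v+\bt)=0\ \Rightarrow\ N^G_n(v)=0\ \Rightarrow\ N^-(v-\bt)=0\quad\text{for all }v\in U_\ep,\\
N^-(v-\bt)\le N^G_n(v)\le N^+(v+\bt)\quad\text{for all outer }v\in U_\ep .
\end{gather*}
If $G$ is diagonal, this is asserted above the diagonal.
\end{thm}

For diagonal $G$ the law of $N_n^G$ is invariant under transposition, so the same statement holds, with another coupling, below the diagonal.

\begin{thm}\label{airy}
Let $G$ be any subgroup and $0<x<\frac12$. For $N_n^G$ we have $M_1(nx)/n\to\gamma(x)$ in probability. Unless $G$ is diagonal and $x=x_*$, the family $\cL_k(r)$ converges in law to $\mathfrak A_k(r)-r^2$, uniformly on compact sets of $(k,r)$.
\end{thm}

The following notation organizes the proof. For random height functions $f,g\ge0$ depending on $n$, write $g\lesssim f$ at scale $\rho_n$ if for every $\ep$ there are integers $t=O(\rho_n)$ and couplings such that w.h.p.
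$$g(v-\bt)\le f(v)\quad\text{for every $v\in U_\ep$ that is outer or has $f(v)=0$.}$$
Write $g\approx f$ if also $f\lesssim g$. Since $\rho_n=o(n^{1/3})$, a translation by $O(\rho_n)$ sends the window and its outer sites into those for $\ep/2$. Gluing couplings therefore shows that $\lesssim$ is transitive, and that Theorem~\ref{main} amounts to $N^G_n\approx N_n$.

We say that $f$ has \emph{property} (P) if, for every $\ep$, $\PP(f(v)=0)$ is bounded away from $0$ for large $n$, uniformly in outer $v$. If $f$ has (P) and $g\lesssim f$, then $g$ has (P). Theorem~\ref{known} shows that $N_n$ has (P), because the Tracy--Widom distribution function is everywhere positive.

\subsection{Gibbs functions and the swapping method}

A \emph{Gibbs function} is a uniform element of a finite nonempty set of height functions defined by upper and lower bounds at individual sites. Prescribed values are a special case. Such a set is closed under pointwise maximum and minimum. Hence increasing events are positively correlated (FKG inequality \cite{FKG}), and raising the bounds raises the function stochastically \cite{Ho}. We write $\preceq$ for stochastic domination. For example, comparing values on the boundary of $[0,n]^2$ gives $N_{n+1}\preceq N_n$. For independent Gibbs functions $f,g$, the FKG inequality applies to events that increase with $g$ and decrease with $f$.

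The difference of two height functions changes by at most $1$ along an edge. It has a constant sign on each component of $\{f\ne g\}$, and exchanging $f$ and $g$ on such a component gives two height functions again.

\begin{lemma}\label{couple}
Let $f,g\ge0$ be independent Gibbs functions, and $\cD\subset\partial\subset V$ finite sets of sites. Suppose that each of $f,g$ is uniform on $V$ given its values on $\partial$, and that always $g\le f$ on $\partial\setminus\cD$. Put
$$\pi(v)=\PP\big(f(v)=0\text{, and a chain in $V\cap\{g>f\}$ joins $v$ to }\cD\big).$$
Then there is a coupling of $f$ and $g$ under which, for all $v\in V$,
$$\PP\big(f(v)=0<g(v)\big)\le\pi(v),\qquad \PP\big(f(v)<g(v)\big)\,\PP\big(f(v)=0\big)\le\pi(v).$$
\end{lemma}

\begin{proof}
Exchange $f$ and $g$ on all components of $V\cap\{f\neq g\}$ that avoid $\partial$. Given the values on $\partial$, this is an involution of a uniform measure, so the first function $f^*$ of the new pair has the law of $f$. We use the coupling $(f^*,g)$. The set $\{g>f^*\}$ is the union of the components of $\{g>f\}$ that meet $\cD$, and $f^*=f$ there. This gives the first bound. The second is the FKG inequality for the two events that define $\pi(v)$.
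\end{proof}

Thus if $\pi\le n^{-3}$ on $U_\ep$ and $f$ has (P), a union bound gives the coupling required in $g\lesssim f$ for this $\ep$.

\subsection{Working with partition functions}

Let $V$ be the set of sites of a closed simple polygon. Assume that $V$ is connected and that its edges lie in the polygon. Divide the sites on the boundary of the polygon, in cyclic order, into arcs $\cA,\cD,\cA',\cB$, of which $\cA'$ may be empty. Let $Z(p)$ be the number of height functions on $V$ with boundary values $p$. Intervals and final segments of $\cD$ may be empty.

\begin{lemma}\label{exchange}
Suppose $p=q$ on $\cA\cup\cA'$. Call a pair $(f,g)$ with boundary values $(p,q)$ \emph{separated} if no chain in $\{g\le f\}$ joins $\cA\cup\cA'$ to $\cB$. The number of separated pairs is at most
$$\sum_J Z(p+\one_{\cB\cup J})\,Z(q-\one_{\cB\cup J}),$$
where $J$ runs over the intervals of $\cD$, and only over its final segments if $\cA'=\emptyset$.
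\end{lemma}

Every pair is separated if $q>p$ on $\cB$. If $\cA'=\emptyset$, planarity shows that a pair is also separated when a chain in $\{g>f\}$ joins $\cD$ to the last site of $\cB$.

\begin{proof}
Put $d=g-f$. Let $T_0$ be the union of the components of $\{d\le0\}$ that meet $\cA\cup\cA'$. Let $S$ be the union of the components of $V\setminus T_0$ that meet $\cB$, and $T=V\setminus S$. For a separated pair, $\cB\subset S$. An edge from $S$ to $T$ ends in $T_0$, so it has $d=1$ at its end in $S$ and $d=0$ at its end in $T$.

Each site of $S$ is joined to $\cB$ inside $S$, and each site of $T$ is joined to $\cA\cup\cA'$ inside $T$. If a site of $\cD$ is joined in $T$ to $\cA$, planarity forbids any earlier site of $\cD$ from being in $S$. If it is joined to $\cA'$, the same holds for later sites. So $J=S\cap\cD$ is an interval, and a final segment if $\cA'=\emptyset$.

Fix $J$ and let $W=\cA\cup\cA'\cup(\cD\setminus J)$. Consider the following two involutions on all pairs of height functions. The first replaces $(f,g)$ by $(g,f)$ on the components of $\{d\ne0\}$ that meet $W$. The second replaces $(f,g)$ by $(g-1,f+1)$ on the components of $\{d\ne1\}$ that meet $W$. Apply them in this order to a separated pair with the given $J$. We have $W\subset T$. The first does not alter $S$, since $d=0$ at the sites of $T$ adjacent to $S$. Neither does the second, since $d$ is still $1$ at the sites of $S$ adjacent to $T$. The values on $\cB\cup J$ are therefore unchanged, while those on $W$ have become $(p-1,q+1)$. Adding the constants $(1,-1)$ completes an injection into the pairs counted by the term $J$.
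\end{proof}

Let $Z(\zeta)\ge0$ depend on integer values $\zeta$ along a line of sites. We call $\zeta$ \emph{stable} for $Z$ if
$$Z(\zeta)>0\quad\text{and}\quad Z(\zeta\pm\one_I)\le K\,Z(\zeta)\ \text{ for every interval }I .$$
Here $K=n^{C_0}$, with an absolute constant $C_0\ge7$ large enough for Lemma~\ref{quarter}.

\begin{lemma}\label{stable}
If $\zeta$ has $O(n)$ entries and law proportional to $Z$ or to $Z^2$, then w.h.p. $Z(\zeta\pm\one_I)\le n^3Z(\zeta)$ for all intervals $I$.
\end{lemma}

\begin{proof}
Under the law proportional to $Z^b$ we have $\EE[(Z(\zeta\pm\one_I)/Z(\zeta))^b]\le1$. Apply Markov's inequality to each of the $O(n^2)$ intervals.
\end{proof}

\section{Vertically Symmetric Alternating Sign Matrices}\label{vsec}

\subsection{Height formulation}

Let $n=2m+1$, let $(R,\delta)$ be $(n,1)$ or $(m,2)$, and put
$$\lambda(j)=\min\big(R,\max(0,\lfloor j/\delta\rfloor)\big).$$
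Let $X$ be the uniform height function on the strip $0\le i\le R$ with $X(0,\cdot)=0$ and $X(R,\cdot)=\lambda$, extended by $0$ to $i<0$. It equals $0$ for $j\le0$ and $i$ for $j\ge n$. In the first case $X=N_n$. In the second it is the upper half of a uniform horizontally symmetric ASM. Its law is invariant under the vertical reflection
$$\sigma N(i,j)=i-N(i,n-j),$$
which reverses the order. Let $X^V$ be $X$ conditioned on $\sigma X=X$. Its left half is the Gibbs function obtained by prescribing in addition $X^V(i,m)=\lfloor i/2\rfloor$.

\begin{thm}\label{vthm}
If $X$ has property {\rm(P)}, then $X^V\approx X$ at scale $(n\log n)^{1/4}$.
\end{thm}

The first case gives Theorem~\ref{main} for VSASMs, and by transposition for horizontally symmetric ASMs. These then have (P), and the second case gives Theorem~\ref{main} for the group generated by both reflections.

For the proof, fix $\ep$, take $n$ large, and set
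$$a=\lceil\ep n\rceil,\qquad t=\big\lceil(24\,\ep^{-1}n\log n)^{1/4}\big\rceil .$$

\subsection{A one-sided constraint}

Let $E_s$ be the set of height functions with $N(i,m+1)\ge i/2-s$ for $0\le i\le R$. Put $X_t(i,j)=X(i,j-t)$ and $p_s=\PP(X_t\in E_s)$.

\begin{lemma}\label{force}
There is an integer $s\in[2t,3t)$ with $p_s>0$ and $p_{s+1}/p_s\le e^{\ep t/12}$.
\end{lemma}

\begin{proof}
The variable $\psi(i)=X(i,m)+X(i,m+1)-i$ changes sign under $\sigma$, and both $X(i,m)$ and $X(i,m+1)$ are nondecreasing functions of it. So $\EE[\psi(i)\mid\psi(i_0)=y]$ is odd and nondecreasing in $y$. For $y\ge0$ it follows that $\EE[X(i,m+1)\mid\psi(i_0)=y]\ge i/2$.

Let $L=\lfloor t^2/\log n\rfloor$ and $i_0\le i<i_0+L$. Given $\psi(i_0)=y\ge0$, reveal the heights in column $m+1$ one at a time, from row $i_0$ to row $i$. Each has at most two possible values, which are consecutive. Monotonicity, together with invariance under adding $1$ to all bounds, shows that the two resulting conditional means of $X(i,m+1)$ differ by at most $1$. By the Azuma--Hoeffding inequality, $X(i,m+1)<i/2-t$ has conditional probability at most $e^{-2t^2/L}\le n^{-2}$.

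Since $\PP(\psi(i_0)\ge0)\ge\frac12$, the inequality $X(i,m+1)\ge i/2-t$ holds throughout any block of at most $L$ rows with probability at least $\frac14$. Moreover $X_t\ge X-t$. The FKG inequality gives
$$p_{2t}\ge4^{-\lceil(R+1)/L\rceil}\ge e^{-2n\log n/t^2}.$$
As $p_{3t}\le1$, one of the $t$ ratios $p_{s+1}/p_s$ is at most $e^{2n\log n/t^3}\le e^{\ep t/12}$.
\end{proof}

\subsection{Partition function for an escaping path}

We work on the rectangle $V=[0,R]\times[-n,2n]$. For $|r|\le n/2$ let $\cY_r$ be the set of height functions on $V$ with
$$N(0,j)=0,\quad N(i,-n)=\one_{i\ge a},\quad N(i,2n)=i,\quad N(R,j)=\max(\lambda(j-r),1).$$
Their first path escapes through the West side in row $a$.

\begin{lemma}\label{escape}
We have $|\cY_{-t-\delta}|\le e^{-\ep t/3}\,|\cY_t|$.
\end{lemma}

\begin{proof}
Translation by one column identifies $\cY_{r-1}$ with the subset of $\cY_r$ where $M_1(a-1)>-n+1$. Condition a uniform $N\in\cY_r$ on $\max(N,1)$. What remains to be chosen is the sequence
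$$-n+1\le M_1(a-1)\le\dots\le M_1(1)\le2n .$$
Among all such sequences the admissible ones form a decreasing set. By the FKG inequality, $M_1(a-1)=-n+1$ is at least as likely as for an unrestricted sequence, for which the probability is $\frac{a-1}{3n+a-2}$. Hence $|\cY_{r-1}|\le(1-\frac{a-1}{4n})|\cY_r|$. We apply this $2t+\delta$ times.
\end{proof}

\subsection{Comparison of the frozen boundaries}

\begin{proof}[Proof of Theorem~\ref{vthm}]
Take $s$ from Lemma~\ref{force}. Let $g$ be $X_t$ conditioned on $E_s$, and let $f$ be an independent copy of $\sigma g$. Thus $f$ is $X(i,j+t)$ conditioned on $f(i,m)\le i/2+s$ for all $i$. On the left half of the strip,
\begin{equation}\label{sandwich}
X(\cdot-\bt)\preceq g,\qquad X^V(\cdot-6\bt)\preceq g,\qquad f(\cdot-\bt)\preceq X,\qquad f(\cdot-6\bt)\preceq X^V .
\end{equation}
The first and third relations follow from the FKG inequality. For the second, compare values on the boundary of $\{0\le i\le R,\ j\le m+1\}$, and for the fourth, on that of $\{0\le i\le R,\ j\le m\}$. On rows $0$ and $R$ the values are ordered because height functions are nondecreasing. On the last column they are ordered because $6t\ge2s+1$.

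By \eqref{sandwich}, $f$ has (P) and it suffices to couple $g$ below $f$ on $U_\ep$. We apply Lemma~\ref{couple}, with $\cD$ the union of columns $m$ and $m+1$. For $z\in\cD$, let $F_z$ be the event that a chain in $\{g>f\}$ joins $z$ to a site in a row $i\ge a$ where $f=0$. It is enough to prove
\begin{equation}\label{Fz}
\PP(F_z)\le e^{-\ep t/4}.
\end{equation}

The map $(f,g)\mapsto(\sigma g,\sigma f)$ preserves the law of the pair and reflects the set $\{g>f\}$. It turns $F_z$ into the event $\bar F_z$ that a chain in $\{g>f\}$ joins the mirror image of $z$, a neighbor of $z$, to a site in a row $i\ge a$ where $g=i$. Both events increase with $g$ and decrease with $f$. Let $g^+$ be uniform in $\cY_t\cap E_s$, and let $f^-$ be an independent copy of $\sigma g^+$. Then $g\preceq g^+$ and $f^-\preceq f$, so
$$\PP(F_z)^2\le\PP(F_z\cap\bar F_z)\le\PP\big((f^-,g^+)\in F_z\cap\bar F_z\big).$$
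In the rows $i\ge a$ we have $g^+\ge1$ and $f^-\le i-1$. On the last event, the two chains can therefore be prolonged horizontally to the West and East sides. They form a West-East crossing of $V$ in $\{g^+>f^-\}$.

Let $S$ be the component of $\{g^+\le f^-\}$ containing row $0$. It contains the sites of the two extreme columns with $i<a$ and none of those with $i\ge a$. Because of the crossing, it misses row $R$. Set
$$(f',g')=(g^+,f^-)\ \text{ on }S,\qquad (f',g')=(f^-+1,\,g^+-1)\ \text{ elsewhere}.$$
The two formulas agree at the sites outside $S$ adjacent to it, where $g^+=f^-+1$. So $f'$ and $g'$ are height functions. The set $S$ is the component of $\{f'-g'\ne1\}$ containing row $0$, so the map is injective. We have $f'\le f^-+1$, $g'\ge g^+-1$, and
$$f'(R,j)=\min(\lambda(j+t),R-1)+1=\max(\lambda(j+t+\delta),1).$$
Reading off the other three sides, we find $f'\in\cY_{-t-\delta}\cap\sigma E_{s+1}$. By symmetry the same holds for $\sigma g'$.

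A uniform element of $\cY_t$ dominates $X_t$, and $E_s$ is increasing. A uniform element of $\cY_{-t-\delta}$ dominates $\sigma X_t$, and $\sigma E_{s+1}$ is decreasing. Therefore
$$\PP(F_z)\le\frac{|\cY_{-t-\delta}\cap\sigma E_{s+1}|}{|\cY_t\cap E_s|}\le\frac{|\cY_{-t-\delta}|}{|\cY_t|}\cdot\frac{p_{s+1}}{p_s}.$$
Lemmas~\ref{force} and~\ref{escape} give \eqref{Fz}.
\end{proof}

\section{The half-square problem}\label{hsec}

\subsection{Partition function}

Let $V_n=\{i,j\ge0,\ i+j\le n\}$. Let $Z_n(\zeta)$ count the height functions on $V_n$ that vanish on row $0$ and column $0$ and satisfy $N(i,n-i)=\zeta_i$ for $0<i<n$. Let $N_\zeta$ be uniform among them. Reflection in the antidiagonal acts by $N(i,j)\mapsto N(n-j,n-i)+i+j-n$ and preserves $\zeta$, so
\begin{equation}\label{norm}
\sum_\zeta Z_n(\zeta)^2=A(n).
\end{equation}

\begin{thm}\label{hthm}
We have $N_\zeta\approx N_n$ at scale $\log n$, uniformly in stable $\zeta$.
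\end{thm}

We first note what this gives for symmetry classes. If $G$ is generated by the antidiagonal reflection or by the half-turn, then $N_n^G$ on $V_n$, given $\zeta$, has the law of $N_\zeta$. So Theorem~\ref{main} follows once $\zeta$ is stable w.h.p. For the reflection, the law of $\zeta$ is proportional to $Z_n$, and Lemma~\ref{stable} applies.

For the half-turn, the law is proportional to $Z_n$ restricted to $\zeta_i=\zeta_{n-i}$. Let $Q(\al,\beta)$ count the height functions on the quarter $\{0\le i\le j\le n-i\}$ that vanish on row $0$ and have values $\al$ on the diagonal and $\beta$ on the antidiagonal. The center, if it is a site, is counted in $\beta$. Write $\zeta=(\beta_1,\beta_2)$ for the two halves of the antidiagonal, both read towards the center, and put $q(\beta)^2=\sum_\al Q(\al,\beta)^2$. Then
\begin{equation}\label{CS}
Z_n(\beta_1,\beta_2)=\sum_\al Q(\al,\beta_1)Q(\al,\beta_2)\le q(\beta_1)q(\beta_2),
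\end{equation}
with equality if $\beta_1=\beta_2$. An interval of the antidiagonal meets each half in an interval. So $(\beta,\beta)$ is stable provided that
\begin{equation}\label{qstable}
q(\beta\pm\one_I)\le\sqrt K\,q(\beta)\quad\text{for every interval }I .
\end{equation}
For the half-turn, $\beta$ has law $q(\beta)^2/A_{HT}(n)$, and \eqref{qstable} holds w.h.p.\ by Lemma~\ref{stable}.

\subsection{One-point function}

Define $Z_n^+$ like $Z_n$, but with $N(i,0)=1$ for $1\le i\le n$. Row $1$ is then constant, and subtracting $1$ from the rows $i\ge1$ leaves a configuration of size $n-1$. Hence
\begin{equation}\label{normplus}
\sum_\xi Z_n^+(\xi)^2=A(n-1).
\end{equation}
Our one-point function is
$$H(\zeta)=\max_J\frac{Z_n^+(\zeta+\one_J)}{Z_n(\zeta)},$$
where $J$ runs over the $n$ final segments of $\{1,\dots,n-1\}$.

\begin{lemma}\label{Hhalf}
For stable $\zeta$ we have $n^{-1}\le H(\zeta)\sqrt{A(n)/A(n-1)}\le nK$.
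\end{lemma}

\begin{proof}
Use Lemma~\ref{exchange} on $V_n$, with $\cA$ row $0$, $\cD=\{(i,n-i):0<i<n\}$, $\cA'=\emptyset$, and $\cB$ the rest of column $0$. For all $\zeta',\xi$ it gives
$$Z_n(\zeta')\,Z_n^+(\xi)\le\sum_J Z_n^+(\zeta'+\one_J)\,Z_n(\xi-\one_J).$$
For the lower bound, put $\zeta'=\zeta$ and take the $\ell^2$ norm in $\xi$, using \eqref{norm} and \eqref{normplus}. For the upper bound, put $\xi=\zeta+\one_{J_0}$ with $J_0$ attaining $H(\zeta)$. Stability gives $Z_n(\xi-\one_J)\le KZ_n(\zeta)$, and we take the $\ell^2$ norm in $\zeta'$.
\end{proof}

\subsection{Comparison of the frozen boundaries}

\begin{lemma}\label{hchain}
Let $\zeta,\zeta'$ be stable, of sizes $n$ and $n+t$ with $1\le t\le n$. Take $g=N_\zeta$ and $f(i,j)=N_{\zeta'}(i,j+t)$ in Lemma~\ref{couple}, with $V=V_n$ and $\cD$ as above. For every $v$ in a row $i\ge1$,
$$\pi(v)\le2n^3K^2(16/27)^{t/2}.$$
\end{lemma}

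\begin{proof}
Lemma~\ref{couple} applies because $g=0$ on row $0$ and column $0$. Let $J_0$ attain $H(\zeta)$. Replacing $g$ by a uniform $g^+$ among the functions counted by $Z_n^+(\zeta+\one_{J_0})$ can only increase $\pi(v)$. If $f(v)=0$, a chain in $\{g^+>f\}$ from $\cD$ to $v$ can be prolonged West to column $0$ and then North to $(1,0)$, the last site of $\cB$. So the pair is separated.

Apply Lemma~\ref{exchange} for each choice of $f$ on the columns $j\le0$, and add $1$ to $f$ on these columns in the rows $i\ge1$. This is allowed, since $f(1,0)=0$. The first function of the new pair is counted by $Z^+_{n+t}(\zeta'+\one_{J'})$, where $J'$ is the final segment prolonging $J$. The second is counted by $Z_n(\zeta+\one_{J_0}-\one_J)\le KZ_n(\zeta)$. By Lemma~\ref{Hhalf},
$$\pi(v)\le nK\,\frac{H(\zeta')}{H(\zeta)}\le2n^3K^2\Big(\frac{A(n+t-1)\,A(n)}{A(n+t)\,A(n-1)}\Big)^{1/2}.$$
Finally, \eqref{products} gives
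$$\frac{A(k+1)A(k-1)}{A(k)^2}=\frac{3(9k^2-1)}{4(4k^2-1)}\ge\frac{27}{16}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hthm}]
Choose $t=O(\log n)$ so that the bound of Lemma~\ref{hchain} is at most $n^{-3}$. By Lemma~\ref{stable}, the antidiagonals of $N_{n\pm t}$ are stable w.h.p.

Let $v$ be outer. Since $N_{n+t}\preceq N_n$ and $N_n$ has (P), some stable $\zeta'$ gives $\PP(f(v)=0)\ge c$, where $c>0$ depends only on $\ep$. The first bound of Lemma~\ref{couple} yields $\PP(N_\zeta(v)=0)\ge c-n^{-3}$. Thus (P) holds uniformly for stable data, and likewise in size $n+t$.

Lemma~\ref{couple} now gives $N_\zeta\lesssim N_{\zeta'}$ uniformly in stable $\zeta,\zeta'$. Averaging over $\zeta'$, we get $N_\zeta\lesssim N_{n+t}\preceq N_n$. With the sizes $n-t$ and $n$ we get in the same way $N_n\preceq N_{n-t}\lesssim N_\zeta$.
\end{proof}

\section{A corner cut along its diagonal}\label{dsec}

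\subsection{Partition function}

Let $\varphi(i)$ be one of the functions $n$, $\lfloor n/2\rfloor$, $\min(n,n-i)$, and let
$$\Omega=\{(i,j)\in\Z^2:\ i\le j\le\varphi(i)\}.$$
Negative rows are included to leave room for an escaping path. The East side of $\Omega$ is $\{j=\varphi(i)\}$. Let $\cD$ be the set of diagonal sites not on the East side, ordered by increasing $i$. Fix values $\beta$ on the East side. Let $Q(\al)$ count the height functions on $\Omega$ that vanish for $i\le0$ and have values $\beta$ on the East side and $\al$ on $\cD$. Let $N_\al$ be uniform among them. Let $N^\circ$ be $N_\al$ with $\al$ random, of law proportional to $Q(\al)^2$. It is one half of the configuration on $\Omega$ glued to its transpose.

\begin{thm}\label{dthm}
Suppose that $N^\circ\approx N_n$ above the diagonal, at scale $\log n$ or $(n\log n)^{1/4}$. Then $N_\al\approx N_n$ above the diagonal at the same scale, uniformly in stable $\al$. If the hypothesis is uniform over a family of $\beta$, so is the conclusion.
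\end{thm}

\subsection{One-point function}

Let $u=(u_1,u_2)$ satisfy $-2n\le u_1<u_2\le n/3$ and $D=u_2-u_1\le n$. Let $Q^u(\xi)$ count the height functions on $\Omega$ with values $\beta+1$ on the East side and $\xi$ on $\cD$, and such that
$$N(i,j)=0\ \text{ for }j\le u_2,\qquad N(i,u_2+1)=1,\qquad\text{in every row }i\le u_1 .$$
They have one extra path, which escapes to the North from $u$. Put
$$H_\al(u)=\max_J\frac{Q^u(\al+\one_J)}{Q(\al)},$$
where $J$ runs over the final segments of $\cD$. Let $k(\al)$ be the last row in which $\al$ vanishes.

We shall use Lemma~\ref{exchange} on
$$V_u=\big(\Omega\cap\{i\ge-3n\}\big)\setminus\{i<u_1,\ j<u_2\}.$$
The arc $\cA$ runs from $(-3n,u_2)$ South to $u$, then West to $(u_1,u_1)$. It is followed by the rest of $\cD$, which has at most $3n$ final segments, and $\cA'=\emptyset$. The arc $\cB$ runs up the East side, then along row $-3n$ to $(-3n,u_2+1)$.

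\begin{lemma}\label{Hdiag}
Let $\al,\al'$ be stable and $\eta>0$.
\begin{enumerate}
\item[(a)] If $u_1+u_2\ge2k(\al)+\eta n$, then $H_\al(u)\le K\,2^De^{-\eta^2n/2}$.
\item[(b)] If $u_2<0$, then $H_\al(u)\ge2^D/(D+1)$.
\item[(c)] If $\PP(N_{\al'}(u)=0)\ge\frac12$, then $H_\al(u)\le6nK\,H_{\al'}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A function $N$ counted by $Q^u(\al+\one_J)$ is determined by $\max(N-1,0)$ and by its zero set $Y$. The former is counted by $Q(\al-\one_I)\le KQ(\al)$, where $I=\{\al>0\}\setminus J$ is an interval. The last diagonal site $(k,k)$ of $Y$ is determined by $\al+\one_J$, and $k\le k(\al)$. The right ends of the rows $u_1+1,\dots,k$ of $Y$ form a nonincreasing sequence in $[k,u_2]$, so there are at most $\binom{D}{k-u_1}$ choices of $Y$. Since $k-u_1\le(D-\eta n)/2$, Hoeffding's inequality bounds this by $2^De^{-\eta^2n/2}$.

(b) Take $k=u_1+\lfloor D/2\rfloor$ and $J=\{i>k\}$. All $\binom{D}{\lfloor D/2\rfloor}$ sets $Y$ just described lie in negative rows. For each of them, and each $N$ counted by $Q(\al)$, the function $N+1-\one_Y$ is counted by $Q^u(\al+\one_J)$.

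(c) Let $J_0$ attain $H_\al(u)$. Take $f$ counted by $Q(\al')$ with $f(u)=0$, and $g$ counted by $Q^u(\al+\one_{J_0})$. Both vanish on $\cA$, and $g=f+1$ on $\cB$. Lemma~\ref{exchange} gives
$$\tfrac12\,Q(\al')\,Q^u(\al+\one_{J_0})\le\sum_JQ^u(\al'+\one_J)\,Q(\al+\one_{J_0}-\one_J),$$
and each term is at most $H_{\al'}(u)\,Q(\al')\,K\,Q(\al)$.
\end{proof}

\subsection{Comparison of the frozen boundaries}

\begin{lemma}\label{dchain}
Let $\al,\al'$ be stable, $1\le t\le n/10$, and let $w=(w_1,w_2)$ satisfy $0\le w_1<w_2\le n/3$ and
$$w_1+w_2\ge2\min(k(\al),k(\al'))+\eta n .$$
Suppose that each of $N_\al,N_{\al'}$ vanishes at $w$ with probability at least $\frac12$, and condition both on doing so. Take $f=N_\al$ and $g=N_{\al'}(\cdot-\bt)$ in Lemma~\ref{couple}, with $V=\Omega\cap\{i\ge0\}$ and the diagonal $\cD\cap V$. For every $v$ in a column $j>w_2$,
$$\pi(v)\le(6nK)^3e^{-\eta^2t/4}.$$
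\end{lemma}

\begin{proof}
We have $\Omega\subset\Omega+\bt$. On the East side of $\Omega$ we have $g\le\beta=f$, since $N_{\al'}$ is nondecreasing. At the other constrained sites off the diagonal, namely $w$, $w+\bt$ and the rows $i\le t$, we have $g=0$. So Lemma~\ref{couple} applies.

Let $p=\lceil n/t\rceil$ and $u=w-l\bt$ with $0\le l<p$. We claim that
\begin{equation}\label{step}
\pi(v)\,H_{\al'}(u-\bt)\le6nK\,H_\al(u).
\end{equation}
We may assume that $H_{\al'}(u-\bt)>0$, and that it is attained at $J_0$. Let $g^+$ be the translate by $\bt$ of a uniform function counted by $Q^{u-\bt}(\al'+\one_{J_0})$. Since $g(u)=0$, we have $g\preceq g^+$, and replacing $g$ by $g^+$ can only increase $\pi(v)$.

Both $f$ and $g^+$ vanish on $\cA$. In the columns $j>u_2$ we have $g^+\ge1$. If $f(v)=0$, a chain in $\{g^+>f\}$ from $\cD$ to $v$ can thus be prolonged North to row $-3n$, and then West to the last site of $\cB$. So the pair is separated in $V_u$. Apply Lemma~\ref{exchange} for each choice of $g^+$ on and beyond $\cB$, and subtract $1$ from $g^+$ beyond $\cB$. The first new function is counted by $Q^u(\al+\one_J)$. The second, translated back, is counted by $Q(\al'+\one_{J_0}-\one_{J'})\le KQ(\al')$, where $J'$ is a final segment determined by $J$. The conditioning of $f$ costs a factor of at most $2$, and \eqref{step} follows.

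Let $H$ be either $H_\al$ or $H_{\al'}$. Combining \eqref{step} with Lemma~\ref{Hdiag}(c), at $u-\bt$ or at $u$ respectively, gives $\pi(v)H(u-\bt)\le(6nK)^2H(u)$. By iteration,
$$\pi(v)^p\,H(w-p\bt)\le(6nK)^{2p}\,H(w).$$
Choose the one of $\al,\al'$ with the smaller value of $k$. Apply Lemma~\ref{Hdiag}(a) at $w$ and Lemma~\ref{Hdiag}(b) at $w-p\bt$. The two sites have the same $D$, so
$$\pi(v)^p\le(6nK)^{2p+1}e^{-\eta^2n/2}.$$
Since $p\le2n/t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dthm}]
Fix $\ep$. By strict convexity of $\gamma$, for small $\eta>0$ the segment
$$x+y=2x_*+2\eta,\qquad x\ge0,\qquad y-x\ge\ep/2$$
lies in $\{y<\gamma(x),\ y<\frac13\}$. Subdivide it by points $(x_l,y_l)$, $0\le l\le r$, starting at $x_0=0$, so finely that $y_l<\gamma(x_{l+1})$. Choose $t=O(\log n)$ so that the bound of Lemma~\ref{dchain} is at most $n^{-3}$. Put
$$w^l=(\lfloor nx_l\rfloor,\lfloor ny_l\rfloor),\qquad v^l=(w^{l+1}_1,w^l_2)+\bt .$$

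Call $\al^\circ$ \emph{good} if it is stable, $k(\al^\circ)\le(x_*+\eta/3)n$, and $N_{\al^\circ}$ vanishes at all $v^l$ with probability at least $1-\theta_n$. The hypothesis and Theorem~\ref{known} show that $N^\circ$ has the arctic curve $\gamma$. By Lemma~\ref{stable} and Markov's inequality, its diagonal is good w.h.p.\ for a suitable $\theta_n\to0$.

Let $\al$ be stable and $\al^\circ$ good. We show by induction on $l$ that $N_\al(w^l)=0$ w.h.p. This is clear for $l=0$. Given the statement for $l$, apply Lemma~\ref{dchain} at $w^l$ to the ordered pair $(\al^\circ,\al)$. The conditioning changes both laws by $o(1)$. Since $N_{\al^\circ}(v^l)=0$ w.h.p., the first bound of Lemma~\ref{couple} gives $N_\al(v^l-\bt)=0$ w.h.p., and hence $N_\al(w^{l+1})=0$ w.h.p.

Now apply Lemma~\ref{dchain} at $w=w^r$ to the pair in both orders. A site with $j-i\ge\ep n$ either has $j>w_2$ or lies North-West of $w$, where $g=0$. So $\pi\le n^{-3}$ on the whole window above the diagonal. For an outer $v$, property (P) of $N^\circ$ provides a good $\al^\circ$ with $\PP(N_{\al^\circ}(v+\bt)=0)$ bounded below. The first bound of Lemma~\ref{couple} passes this to $\PP(N_\al(v)=0)$. So all stable data have (P) above the diagonal, and Lemma~\ref{couple} supplies the couplings in both directions for every good $\al^\circ$. Averaging over $\al^\circ$ gives $N_\al\approx N^\circ\approx N_n$. The estimates do not depend on $\al$, and depend on $\beta$ only through the hypothesis.
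\end{proof}

\subsection{The four diagonal groups}

For the group generated by the transposition, take $\varphi=n$ and $\beta_i=i$ for $i\ge0$. Then $N^\circ$ is the restriction of $N_n$. For the full group, take $\varphi=\lfloor n/2\rfloor$ and $\beta_i=\lfloor i/2\rfloor$ for $i\ge0$. Then $N^\circ$ is the restriction of a uniform vertically and horizontally symmetric ASM, which was treated in Section~\ref{vsec}. In both cases $N_n^G$ on $\Omega$ is $N_\al$, with $\al$ of law proportional to $Q$. Lemma~\ref{stable} and Theorem~\ref{dthm} prove Theorem~\ref{main} for these two groups.

For the last two groups take $\varphi(i)=\min(n,n-i)$, so that $Q(\al)$ is the number $Q(\al,\beta)$ of Section~\ref{hsec}. ASMs invariant under both diagonal reflections correspond to all height functions on the quarter that vanish on row $0$. Quarter-turn invariance reads $N(i,j)+N(j,n-i)=j$, so the invariant ASMs correspond to those functions for which in addition $N(i,i)+N(i,n-i)=i$. In both cases $N_n^G$ on $\Omega$, given $(\al,\beta)$, has the law of $N_\al$.

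\begin{lemma}\label{quarter}
For these two groups and $C_0$ large, w.h.p.\ $\al$ is stable for $Q(\cdot,\beta)$ and $\beta$ satisfies \eqref{qstable}.
\end{lemma}

\begin{proof}
Write $\omega=(\al,\beta)$. We first show that, for an absolute constant $C$ and every integer vector $\theta$,
\begin{equation}\label{ratio}
\EE\big[Q(\omega+\theta)/Q(\omega)\big]\le n^C .
\end{equation}
For the two reflections the law of $\omega$ is proportional to $Q$, and the expectation is at most $1$.

For the quarter-turn it is at most $|\mathcal S|/A_{QT}(n)$. Here $\mathcal S$ is the set of height functions on the quarter that vanish on row $0$ and satisfy $N(i,i)+N(i,n-i)=c_i$ for $1\le i\le n/2$, with constants $c_i$ determined by $\theta$. Take $f,g\in\mathcal S$. Form a graph on the components of $\{f\ne g\}$ by joining the component of $(i,i)$ to that of $(i,n-i)$. As $g-f$ takes opposite values at these two sites, the graph is bipartite. Choose a proper two-coloring by a rule that depends only on the set $\{f\ne g\}$, and exchange $f$ and $g$ on the components of the first color. This preserves $\{f\neq g\}$, so it is injective. The new pair satisfies
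$$f'(i,i)+g'(i,n-i)=g'(i,i)+f'(i,n-i)=c_i .$$
The boundary values of $g'$ are thus a fixed injective function of those of $f'$. By the Cauchy--Schwarz inequality,
$$|\mathcal S|^2\le\sum_\omega Q(\omega)^2=A_{HT}(n).$$
Put $\kappa=3\sqrt3/4$. Stirling's formula gives $A(k+1)/A(k)=\kappa^{2k+1}(1+O(1/k))$, and then \eqref{products} gives
$$A(n)=\kappa^{n^2}n^{O(1)},\qquad A_{HT}(n)=\kappa^{n^2/2}n^{O(1)},\qquad A_{QT}(n)=\kappa^{n^2/4}n^{O(1)} .$$
This proves \eqref{ratio}.

By Markov's inequality, w.h.p.\ $Q(\al\pm\one_J,\beta\pm\one_I)\le n^{C+5}Q(\al,\beta)$ for all intervals $I,J$. Taking $I$ empty shows that $\al$ is stable. Next use Lemma~\ref{exchange} on the quarter, with $\cD$ the diagonal, $\cB=I$, and $\cA,\cA'$ the two remaining arcs. For any $\al'$ and either sign it gives
$$Q(\al',\beta\pm\one_I)\,Q(\al,\beta)\le\sum_JQ(\al'\mp\one_J,\beta)\,Q(\al\pm\one_J,\beta\pm\one_I).$$
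Taking the $\ell^2$ norm in $\al'$, we get $q(\beta\pm\one_I)\le n^{C+7}q(\beta)$. So $C_0=2C+14$ suffices.
\end{proof}

When \eqref{qstable} holds, $\zeta=(\beta,\beta)$ is stable, and by \eqref{CS} $N^\circ$ is the restriction of $N_\zeta$. Theorem~\ref{hthm} supplies the hypothesis of Theorem~\ref{dthm} at scale $\log n$, uniformly in such $\beta$. Averaging over $(\al,\beta)$ settles the last two groups. All nine nontrivial subgroups have been treated, and Theorem~\ref{main} is proved.

\section{Arctic curve and fluctuations}\label{fsec}

\begin{proof}[Proof of Theorem~\ref{airy}]
Suppose first that $x\ne x_*$ or that $G$ is not diagonal. For small $\ep$, a macroscopic neighborhood of $n(x,\gamma(x))$ lies in the window of Theorem~\ref{main} or in its transpose. Fix $k$ and $T$, and consider the rows with $|i-nx|\le(T+1)\tau n^{2/3}$. By Theorem~\ref{known}, the first $k$ paths of $N^\pm$ stay within $Bn^{1/3}$ of the arc in these rows, except with a probability that is small for large $B$, uniformly in large $n$. Take $\ep$ so small that the height inequalities of Theorem~\ref{main} cover the sites of these rows within $2Bn^{1/3}$ of the arc. They give
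$$M_l^+(i+t)-t\le M_l^G(i)\le M_l^-(i-t)+t\qquad(l\le k,\ \ |i-nx|\le T\tau n^{2/3}).$$
Since $t=o(n^{1/3})$ and the rescaled paths $\cL^\pm$ of $N^\pm$ are tight, this becomes
$$\cL_l^--o(1)\le\cL_l^G\le\cL_l^++o(1)$$
uniformly on $[-T,T]$, with errors tending to $0$ in probability. Letting $B\to\infty$ and $\ep\to0$ slowly enough, we obtain couplings in which this holds w.h.p.

In any joint limit of $(\cL^-,\cL^+)$ the two families are ordered and have the same law, so they are equal. Hence $\cL_l^G-\cL_l^+\to0$ uniformly on $[-T,T]$, and $\cL^G$ has the limit given by Theorem~\ref{known}.

In particular $M_1(nx)/n\to\gamma(x)$ for every $G$ and every $x\ne x_*$. The case $x=x_*$ follows because $M_1$ is monotone and $\gamma$ is continuous.
\end{proof}

\section{Conclusion}\label{csec}

\subsection{Summary}

The arctic curve found for VSASMs in \cite{DFL} is the arctic curve of every symmetry class. Inside the windows of Theorem~\ref{main}, the finite size effect of a symmetry is at most a translation by $O((n\log n)^{1/4})$, and by $O(\log n)$ in the absence of vertical and horizontal mirrors. It is therefore invisible at the scale of the Airy fluctuations.

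\subsection{Open problems}

If $G$ contains the transposition, the point $x_*$ must be excluded from the fluctuation statement, since any limit of $\cL_1$ there is an even function. For the quarter-turn class we expect the Airy limit at $x_*$ as well, but our proof cuts the square along the diagonal through that point and does not reach it. This is the only interior point of an arc, off the mirrors of $G$, that Theorem~\ref{airy} leaves undecided.

We also do not know the optimal translation in Theorem~\ref{main}. The exponent $1/4$ comes from the martingale bound in Lemma~\ref{force}, and we expect that a logarithmic translation suffices for VSASMs too.

\end{document}
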